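\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\axiom}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}
\title{A Robust Savage Theorem for Finite Decision Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
With finitely many states and outcomes, transitivity and the sure-thing principle do not imply expected utility. The standard remedy is to impose cancellation axioms of unbounded length. We show that, for describing most of a decision maker's comparisons, the two simple axioms suffice, and that they need only hold most of the time. Suppose that completeness, transitivity and the sure-thing principle fail on at most a fraction $\delta$ of randomly drawn instances, and that no single state changes an act's chance of being preferred by more than $\delta$. Then the preference relation agrees with a state-dependent expected utility on all but a fraction $O(\delta^{c})$ of pairs of acts. The constants are absolute: they do not depend on the number of states, the number of outcomes, or the product distribution from which acts are drawn. The utility is given by an explicit formula in the frequencies with which acts are preferred. With two more axioms we obtain a subjective probability and a state-independent utility on a given set of outcomes, without lotteries. In particular, de Finetti's conjecture on qualitative probability, although false, is true for almost all comparisons when no state is influential.

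\section{Introduction}

Foundations for subjective expected utility (SEU) are mostly of two kinds. Those of the first kind, such as Savage (1954) and Debreu (1960), rest on transitivity and the sure-thing principle, but need infinitely divisible events or a continuum of outcomes. Those of the second kind apply to finite problems, but ask much more of the decision maker (DM). Kraft, Pratt and Seidenberg (1959) refuted de Finetti's conjecture that the simple axioms suffice on a finite state space. What is needed instead is a family of \emph{cancellation axioms} (Scott 1964), whose length cannot be bounded independently of the size of the problem (see Fishburn 1996). Theorems of either kind say nothing about a DM who makes a single mistake.

The difficulty is especially visible in the constructive decision theory of Blume, Easley and Halpern (2021), henceforth BEH. Their DM chooses among programs in a finite language, and may be a poor reasoner. Yet she must satisfy every instance of cancellation. BEH acknowledge this tension. They show by example that transitivity and the sure-thing principle cannot replace cancellation, and they raise the question of how many cancellation axioms are needed. They also leave open the representation problem for objective outcomes without randomization.

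We approach these questions by changing `all' to `most', in the axioms and in the conclusion. The modeler draws acts and events at random and records how often the DM violates an axiom. Our main theorem says that if violations of the simple axioms are rare, and no single state matters much, then one expected-utility formula reproduces nearly all of her comparisons. The relation between the two error rates is polynomial, and it is the same for every finite decision problem.

This has several consequences. First, one cancellation axiom, involving four comparisons, replaces the whole family. When no state is influential, the known obstructions to representability can affect only a small fraction of comparisons. Second, the theory applies to DMs who err, and it assumes no model of their errors. Third, the representation is constructive. The utility of an outcome in a state is the frequency with which an act giving that outcome in that state is preferred to a random act. Fourth, a DM with no influential state who is far from expected utility can be caught in an explicit violation with a number of questions that does not grow with the problem. Finally, the method separates probability from utility when outcomes are objective, which gives an approximate solution to the problem left open by BEH for preferences that are nearly complete.

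There is a large literature on finite and approximate versions of Savage's theorem. Wakker (1989) and Gul (1992) allow finitely many states but need a continuum of outcomes. Shapiro (1979) gives exact conditions, of an algebraic kind, for the finite case. Narens (1974) studies the approximation of infinite measurement structures by finite ones, and Suppes (1975) develops a theory of approximate probability and expectation. In all of this work the axioms hold exactly. Closest in aim is the paper of Chambers and Echenique (2025), who show that almost satisfying an axiom implies being near the corresponding model. Their treatment of risk and uncertainty concerns continuous weak orders on convex sets, and bounds the \emph{size} of every violation. We have an arbitrary relation on a finite set, and bound only the \emph{frequency} of violations. Echenique, Imai and Saito (2023) measure the distance of portfolio data from expected utility. Einy and Haimanko (2026) study approximate weightedness of voting games with large classes of players.

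The form of our theorem is borrowed from the quantitative Arrow theorems of Kalai (2002) and Mossel (2012). Its nearest mathematical relatives are the halfspace test of Matulef et al.\ (2010) and the robust version, due to Mossel and Neeman (2015), of the Majority is Stablest theorem of Mossel, O'Donnell and Oleszkiewicz (2010). These results recognize weighted majorities by a nearly extremal Fourier weight or noise stability. The invariance principle behind the latter two degrades as outcomes become numerous or rare, and we do not use it. We do use ideas from this literature. Our utilities are the parameters of Chow (1961). The random grouping of states comes from Peres (2004). Lemma~\ref{lem:small} controls interactions by first-order effects, in the spirit of Benjamini, Kalai and Schramm (1999), using an entropy argument like that of Impagliazzo, Moore and Russell (2014).

Section 2 describes decision problems and the sense in which two preference relations are close. Section 3 gives the axioms. Section 4 contains the representation theorems, first for subjective and then for objective outcomes. Section 5 shows what survives when some states are influential, and Section 6 concludes. The proofs are collected in the Appendix.

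\section{Decision Problems and Random Comparisons}

\subsection{Acts and programs}

We start with a finite set $S$ of states and, for each $s\in S$, a finite set $O_s$ of outcomes. An \emph{act} $a$ specifies an outcome $a(s)\in O_s$ in each state. For an event $E\subseteq S$, the act $a_Eb$ equals $a$ on $E$ and $b$ elsewhere. A \emph{preference relation} is any binary relation $\succeq$ on acts. We write $a\succ b$ if $a\succeq b$ and not $b\succeq a$.

\begin{definition}
A preference relation is \emph{additive} if there are functions $v_s:O_s\to\mathbb R$ such that $a\succeq b$ iff $\sum_s v_s(a(s))\ge\sum_s v_s(b(s))$.
\end{definition}

In BEH the objects of choice are programs, built from a finite set $\mathcal A_0$ of primitive choices by means of \textbf{if}--\textbf{then}--\textbf{else}. A program determines a function from \emph{atoms} (the truth assignments to the tests that the DM regards as possible) to $\mathcal A_0$. To apply our results, let $S$ be the set of atoms, let $O_s=\mathcal A_0$, and fix one program for each such function. An additive relation then has a constructive SEU representation in their sense: take the outcomes to be the pairs $(s,e)\in S\times\mathcal A_0$, take any positive probability $p$ on $S$, and give $(s,e)$ the utility $v_s(e)/p(s)$.

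\subsection{Random acts and events}

The modeler chooses a distribution $\nu_s$ with full support on each $O_s$. A \emph{random act} has its outcomes drawn independently from these distributions. An event \emph{of density $\rho$} contains each state independently with probability $\rho$. A \emph{random event} is obtained by drawing $\rho$ uniformly from $[0,1]$ and then drawing an event of density $\rho$. In the axioms, $a,b,c,d,y,z$ are random acts and $E$ is a random event, all independent. This randomness only selects the questions. The DM is never offered a lottery, and the $\nu_s$ are not her beliefs.

\begin{definition}
Relations $\succeq$ and $\succeq'$ are \emph{$\eps$-close} if the probability that exactly one of $a\succeq b$ and $a\succeq' b$ holds is at most $\eps$.
\end{definition}

\section{The Axioms}

Each axiom has a tolerance $\delta\ge0$, and becomes weaker as $\delta$ grows.

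\subsection{Completeness and cancellation}

\axiom{A1($\delta$)} $\Pr(\text{neither }a\succeq b\text{ nor }b\succeq a)\le\delta$.

\axiom{A2($\delta$)} $\Pr(a_Ec\succeq y\succeq b_Ec\ \text{ and }\ b_Ed\succ z\succeq a_Ed)\le\delta$.

\medskip
In the pattern that A2 limits, the benchmark $y$ shows $a$ to be at least as good as $b$ on $E$, while the benchmark $z$ shows it to be worse. In each state, the acts $a_Ec,\,y,\,b_Ed,\,z$ give the same multiset of outcomes as $y,\,b_Ec,\,z,\,a_Ed$. So A2 concerns one instance of cancellation of length four, and every additive relation satisfies A2(0). The axiom follows from transitivity and the sure-thing principle, even if these hold only most of the time.

\begin{prop}\label{prop:stp}
Suppose that with probability at least $1-\delta$ the relation $\succeq$ is transitive on the six acts in A2, and that with probability at least $1-\delta$, $a_Ec\succeq b_Ec$ implies $a_Ed\succeq b_Ed$. Then A2($2\delta$) holds.
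\end{prop}

\subsection{Small states}

Define the \emph{win rate} of outcome $o$ in state $s$ by
\[
w_s(o)=\Pr(a\succ b\mid a(s)=o).
\]
Our only structural assumption is a finite counterpart of Savage's postulate P6, which provides events too small to upset a strict preference.

\axiom{A3($\delta$)} $|w_s(o)-w_s(o')|\le\delta$ for all $s\in S$ and $o,o'\in O_s$.

\medskip
A3 does not require equally likely events, exact indifferences, or any symmetry among states. By the Berry--Esseen theorem, an additive relation satisfies A3($O(\tau)$) if the range of each $v_s$ is at most $\tau$ times the standard deviation of $\sum_s v_s(a(s))$. Two examples show that some such assumption is needed, and that even with it we cannot expect an exact representation.

\begin{example}\label{ex:beh}
BEH consider two states and three outcomes, with the linear order
\[
11\succ12\succ21\succ22\succ31\succ13\succ23\succ32\succ33 .
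\]
It satisfies the sure-thing principle, and hence A1(0) and A2(0). No additive relation has $12\succ21$, $23\succ32$ and $31\succ13$. With uniform $\nu_s$, the order is therefore not $\eps$-close to an additive relation for any $\eps<1/81$.
\end{example}

\begin{example}
Take $n+2$ states and uniformly distributed outcomes $1,2,3$. Rank acts by the sum of their outcomes in the first $n$ states, and break ties by applying Example~\ref{ex:beh} to the last two. This weak order satisfies the sure-thing principle. A change in one state affects a comparison only if the two sums differ by at most $2$, so A3($O(n^{-1/2})$) holds. But the order is not additive for any $n$.
\end{example}

\section{Representation Theorems}

\subsection{Subjective outcomes}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for all $S$, $O_s$ and $\nu_s$, and all $\eps\in(0,1/2]$. If $\succeq$ satisfies A1($\delta$), A2($\delta$) and A3($\delta$) with $\delta=\eps^K$, then $\succeq$ is $\eps$-close to an additive relation. If $\Pr(a\succ b)>\eps/2$, this relation can be taken to be the one represented by
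\[
a\ \longmapsto\ \sum_{s\in S}w_s(a(s));
\]
otherwise it can be taken to be total indifference. Conversely, a relation that is $\eps$-close to an additive relation satisfies A1($2\eps$) and A2($4\eps$).
\end{theorem}

Thus, when states are small, the frequency of violations and the distance from expected utility are polynomially equivalent. If a DM satisfying A3($\eps^K$) is not $\eps$-close to an additive relation, then $O(\eps^{-K})$ random instances are likely to include a violation of A1 or A2. The differences $w_s(o)-w_s(o')$ are known in conjoint analysis as average marginal component effects (Hainmueller, Hopkins and Yamamoto 2014), where they are used as model-free summaries of choice. Theorem~\ref{thm:main} gives behavioral conditions under which they are an individual's utility differences.

The proof starts from the observation that, on a sparse random event, interactions between states are of smaller order than the effects of single states. A2 says that preferences conditional on such an event do not depend on what happens elsewhere, so they are nearly given by a sum of win rates. The difficulty is to pass from sparse events to the whole space: with $k$ events the error is of order $1/k$ on each, which is just too large to sum. We gain a power of $k$ by first averaging over one further sparse event. It follows that only the $k$ partial sums matter. Applying this to two transversal partitions shows that only the total matters.

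A \emph{qualitative probability} is a weak order on the subsets of $S$ such that $S\succ\emptyset$, $A\succeq\emptyset$ for all $A$, and $A\succeq B$ iff $A\cup D\succeq B\cup D$ whenever $D$ is disjoint from $A\cup B$. We identify events with acts having outcomes $0$ and $1$, drawn uniformly.

\begin{corollary}\label{cor:definetti}
Let $0<\eps<1/4$. For every qualitative probability on a finite set that satisfies A3($\eps^K$), there is a probability measure $p$ such that `$A\succeq B$ iff $p(A)\ge p(B)$' holds for all but a fraction $\eps$ of the pairs $(A,B)$.
\end{corollary}

\subsection{Objective outcomes}

Now let $O_s=\mathcal A_0$ for all $s$, where $|\mathcal A_0|=m\ge2$, and let each $\nu_s$ be uniform. As in BEH, a subset $O\subseteq\mathcal A_0$ consists of objective outcomes; Savage's case is $O=\mathcal A_0$. We are given a weak order $\unrhd$ on $O$, with strict part $\rhd$, a worst outcome $o_{\min}$ and a best outcome $o_{\max}$. For the other primitive choices $e$ we stipulate only that $o_{\max}\unrhd e\unrhd o_{\min}$.

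\begin{definition}
An \emph{SEU relation with outcome space $O$} is one represented by $\sum_s p(s)v_s(a(s))$, where $p$ is a probability on $S$, all the $v_s$ agree on $O$ with one function $u$, and $e\unrhd e'$ implies $v_s(e)\ge v_s(e')$.
\end{definition}

If $O=\mathcal A_0$, this is the usual formula $\sum_sp(s)u(a(s))$. In general it becomes the usual formula once each state is split into finitely many substates, in which $e\notin O$ yields $o_{\max}$ or $o_{\min}$ with suitable probabilities.

We need two more axioms. The first is a version of Savage's P4: the ranking of two bets does not depend on the stakes. The second says that improving an act in a few randomly chosen states rarely makes it worse.

\axiom{A4($\delta$)} Let $o\rhd o'$ and $q\rhd q'$ be outcomes, and let $\pi$ be a permutation of $\mathcal A_0$ with $\pi o=q$ and $\pi o'=q'$. Let $a'$ be $a$ with $o$ and $o'$ interchanged. Then
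\[
\Pr(a\succ y\succeq a'\ \text{ and }\ \pi a'\succ z\succeq\pi a)\le\delta .
\]

\axiom{A5($\delta$)} Let $e\unrhd e'$, and let $r_s\ge0$ satisfy $\sum_s r_s^2\le1$. Form $a^+$ from $a$ by replacing $e'$ with $e$ in state $s$ with probability $r_s$, independently across states. Then $\Pr(a\succ y\succeq a^+)\le\delta$.

\medskip
The bound on the $r_s$ keeps $a^+$ from being an atypical act. Both axioms follow from familiar postulates.

\begin{prop}\label{prop:savage}
Let $\succeq$ be a weak order satisfying the sure-thing principle. Suppose that replacing $e'$ by $e\unrhd e'$ in a state never makes an act worse, and that $o_Ao'\succeq o_Bo'$ iff $q_Aq'\succeq q_Bq'$ for all events $A,B$ and outcomes $o\rhd o'$, $q\rhd q'$. Then A4(0) and A5(0) hold.
\end{prop}

\begin{theorem}\label{thm:objective}
There is an absolute constant $K$ such that the following holds for all $S$ and all $\eps\in(0,1/2]$. If $\succeq$ satisfies A1($\delta$)--A5($\delta$) with $\delta=(\eps/m)^K$, then it is $\eps$-close to an SEU relation with outcome space $O$. Conversely, a relation that is $\eps$-close to such an SEU relation satisfies A1($2\eps$), A2($4\eps$), A4($4\eps$) and A5($3\sqrt\eps$).
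\end{theorem}

\section{Influential States}

Example~\ref{ex:beh} shows that influential states can interact in a way that is not additive. Even so, the DM must treat all the other states by means of one expected utility. To state this without A3, we assume transitivity explicitly. The sets $O_s$ and the distributions $\nu_s$ are again arbitrary.

\axiom{A6($\delta$)} $\Pr(a\succeq b\succeq c\text{ and not }a\succeq c)\le\delta$.

\begin{theorem}\label{thm:large}
There is an absolute constant $K$ such that the following holds for all $\eps\in(0,1/2]$. Suppose that $\succeq$ satisfies A1($\delta$), A2($\delta$) and A6($\delta$) with $\delta=\eps^K$. Let $J$ be the set of states at which the inequality in A3($\delta$) fails. Then $\succeq$ is $\eps$-close to a relation represented by
\[
a\ \longmapsto\ \Psi\Bigl(a|_J,\ \sum_{s\notin J}w_s(a(s))\Bigr),
\]
where $\Psi$ is nondecreasing in its second argument. If $\nu_s(o)\ge1/m$ for all $s$ and $o$, then $|J|\le m\eps^{-2K}$.
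\end{theorem}

The theorem applies to every weak order that satisfies the sure-thing principle, with no structural assumption, and the bound on $|J|$ does not depend on the number of states.

\section{Conclusion}

In a finite world, the exact theory of expected utility needs axioms that are hard to state and harder to obey. When no state is influential, the approximate theory needs only the classical ones, and it tolerates mistakes. Many small states do the work that a continuum does for Savage and Debreu.

The results have limits. They concern the comparisons that the modeler's distribution makes likely, and say nothing about any particular pair of acts. A random act may need a long program to describe it. Our proof gives an exponent $K$ of order $10^5$ in Theorem~\ref{thm:main}, and we have not tried to reduce it; a practical test would need a much smaller one. Finally, we assume that most pairs of acts are comparable, whereas BEH allow preferences to be very incomplete. We do not know whether representations by sets of probabilities and utilities are robust in the same way.

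\section*{Appendix}

\begin{proof}[\textbf{\upshape Proof of Proposition \ref{prop:stp}}]
Suppose that both properties hold, that $a_Ec\succeq y\succeq b_Ec$, and that $z\succeq a_Ed$. Then $a_Ec\succeq b_Ec$, so $a_Ed\succeq b_Ed$, so $z\succeq b_Ed$. Hence $b_Ed\succ z$ is false.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Proposition \ref{prop:savage}}]
A5(0) holds because $a^+\succeq a$. The pattern in A4 would give $a\succ a'$ and $\pi a'\succ\pi a$. Let $A=a^{-1}(o)$ and $B=a^{-1}(o')$. The sure-thing principle then gives $o_Ao'\succ o_Bo'$ and $q_Bq'\succ q_Aq'$, a contradiction.
\end{proof}

The three representation theorems are derived from one result about functions with values in $\{0,1\}$, Theorem~\ref{thm:threshold} below. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $\phi$ for the standard normal density. We use three standard facts.

\begin{itemize}
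\item[(F1)] A square-integrable function $F$ of independent variables has an orthogonal decomposition $F=\sum_AF_A$, over sets $A$ of variables, such that its conditional expectation given the variables in $B$ is $\sum_{A\subseteq B}F_A$. If $F^{(i)}$ is obtained by redrawing the $i$th variable, then $\Var F\le\frac12\sum_i\E(F-F^{(i)})^2$. This is the Efron--Stein inequality; see O'Donnell (2014, Chapter 8).

\item[(F2)] Let $Y$ be a sum of independent mean-zero variables, each at most $\tau$ in absolute value, with $\Var Y=\varsigma^2>0$. Let $G$ be standard normal. The distribution functions of $Y$ and $\varsigma G$ differ by at most $\tau/\varsigma$ (Berry--Esseen). Their $L^1$ distance is at most $\tau$ (Goldstein 2010, Theorem 1.1), so $Y$ and $G$ can be coupled with $\E|Y-\varsigma G|\le\tau$.

\item[(F3)] Let $\mu$ be a product distribution on a finite product set, and let $\mu'$ be any distribution on that set. If $V$ is a set of coordinates of density $\rho$, then the marginals on $V$ satisfy $\E\|\mu'_V-\mu_V\|_1\le\sqrt{2\rho\,\mathrm{KL}(\mu'\|\mu)}$. Indeed, each term in the chain rule for $\mathrm{KL}(\mu'\|\mu)$ can only decrease when we condition on fewer earlier coordinates, so $\E\,\mathrm{KL}(\mu'_V\|\mu_V)\le\rho\,\mathrm{KL}(\mu'\|\mu)$. Now apply the inequalities of Pinsker and Jensen.
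\end{itemize}

Let $x$ and $y$ be independent random acts, and let $f(x,y)\in\{0,1\}$. Write $x|_E$ for the restriction of $x$ to $E$, and put
\[
u_s(o)=\E[f\mid x(s)=o]-\E f,\qquad U_E=\sum_{s\in E}u_s(x(s)),\qquad h_E=\E\bigl[f\bigm|x|_E\bigr].
\]
A set $A$ of states is contained in an event of density $\rho$ with probability $\rho^{|A|}$. So by (F1), if $E$ has density $\rho$, then
\begin{equation}\label{eq:linear}
h_E=\E f+U_E+N_E,\qquad\text{where }\ \E N_E^2\le\rho^2 .
\end{equation}
Here and below, expectations include the choice of any random sets.

For fixed $E$, view $f$ as a function of $\alpha=x|_E$ and $r=(x|_{S\setminus E},y)$. With $\alpha'$ and $r'$ independent copies, define the \emph{crossing probability}
\[
\cross(E)=\Pr\bigl(f(\alpha,r)>f(\alpha',r)\ \text{ and }\ f(\alpha,r')<f(\alpha',r')\bigr).
\]
Let $\cross(\rho)$ be its mean over events of density $\rho$. Put $\err(E)=2\cross(E)^{1/4}$. By Jensen's inequality, $\E\err(E)\le2\cross(\rho)^{1/4}$ if $E$ has density $\rho$.

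\begin{theorem}\label{thm:threshold}
Let $L\ge2$ be an integer and let $\delta\le L^{-56}$. Suppose that $\int_0^1\cross(\rho)\,d\rho\le\delta$, and that $|u_s|\le\delta$ for all $s$ in a set $T\subseteq S$. Let $\omega=(x|_{S\setminus T},y)$. Then there is a function $\theta$, with values in $[-\infty,\infty]$, such that
\[
\Pr\bigl(f\ne\one\{U_T>\theta(\omega)\}\bigr)\lesssim L^{-1/9}.
\]
\end{theorem}

We need two lemmas. The first says that a family of sets that rarely cross is nearly nested. Removal lemmas of this type are known (see Alon, Fischer and Newman 2007); we give a direct proof of the form we use.

\begin{lemma}\label{lem:nested}
For each $E$ there is a variable $t_E$, uniform on $[0,1]$ and determined by $r$ and an independent randomization, such that $\Pr(f\ne\one\{t_E<h_E\})\le\err(E)$.
\end{lemma}

\begin{proof}
Let $H(r)=\E[f\mid r]$. List the values of $r$ in decreasing order of $H$, and assign to them consecutive subintervals of $[0,1]$ whose lengths are their probabilities. Choose $t_E$ uniformly in the interval assigned to $r$, and let $g=\one\{t_E<h_E\}$. Given $\alpha$, the variables $f$ and $g$ have the same mean, so $f>g$ and $f<g$ have the same probability, say $\kappa(\alpha)$. If $f>g$ at $r$ and $f<g$ at $r'$, then $H(r')\ge H(r)$ and $f(\alpha,r)>f(\alpha,r')$.

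Let $P(r,r')=\Pr_\alpha(f(\alpha,r)>f(\alpha,r'))$. Then $P(r,r')-P(r',r)=H(r)-H(r')$ and $\cross(E)=\E[P(r,r')P(r',r)]$. Hence
\[
\E\kappa^2\le\E\bigl[\one\{H(r')\ge H(r)\}P(r,r')\bigr]\le\E\sqrt{P(r,r')P(r',r)}\le\sqrt{\cross(E)} .
\]
So $\Pr(f\ne g)=2\E\kappa\le\err(E)$.
\end{proof}

We shall often evaluate $f$ at several correlated values of $\alpha$, each with the original distribution, and at one value of $r$ that is independent of all of them. At a cost of $\err(E)$ per point, Lemma~\ref{lem:nested} lets us assume that $f$ changes exactly when $t_E$ lies between the corresponding values of $h_E$, and that it changes in the same direction as $h_E$.

Let $\sigma^2=\Var U_T\le1$, and let $v$ be the probability that $f$ changes when $x|_T$ is redrawn.

\begin{lemma}\label{lem:small}
Under the hypotheses of Theorem~\ref{thm:threshold}, if $\sigma\le1/L$ then $v\lesssim L^{-1/3}$.
\end{lemma}

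\begin{proof}
By averaging, choose $\rho\in[1/L,2/L]$ with $\cross(\rho)+\cross(\rho/L)\le2L^2\delta$. Let $W$ have density $\rho$, and assign each of its states uniformly at random to one of $L$ blocks $E_1,\dots,E_L$. Each block has density $\rho/L$. The means of $\err(W)$ and $\err(E_j)$ are $O(L^{-13})$.

Let $x'$ be $x$ with the states in $W\cap T$ redrawn. By (F1), $v$ is twice the sum of $\E f_A^2$ over the sets $A$ that meet $T$. Each such $A$ meets $W\cap T$ with probability at least $\rho$. Using Lemma~\ref{lem:nested}, we get
\begin{equation}\label{eq:v}
\rho v\le\Pr(f(x,y)\ne f(x',y))\le\E|h_W(x)-h_W(x')|+O(L^{-13}).
\end{equation}
Let $x^j$ equal $x'$ on $E_1\cup\dots\cup E_j$ and $x$ elsewhere, and put
\[
\Delta_j=h_W(x^{j-1})-h_W(x^j),\qquad D_j=h_{E_j}(x)-h_{E_j}(x').
\]
By \eqref{eq:linear}, $\E D_j^2\lesssim(\rho/L)\sigma^2+(\rho/L)^2\lesssim L^{-4}$. Given the blocks, the $D_j$ are independent with mean zero. Thus $\E|\sum_jD_j|\lesssim L^{-3/2}$.

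To compare $\Delta_j$ with $D_j$, condition on $E_j$ and on the restrictions $\alpha,\alpha'$ of $x,x'$ to $E_j$. The set $V=W\setminus E_j$ is then a subset of $S\setminus E_j$ of density at most $\rho$. The variable $\Delta_j$ is the conditional mean of $f(\alpha,r)-f(\alpha',r)$ given the outcomes on $V$. By Lemma~\ref{lem:nested}, at a total expected cost of $O(L^{-13})$, we may replace this difference with $\operatorname{sign}(D_j)\one_B$. Here $B$ is the event that $t_{E_j}$ lies between $h_{E_j}(\alpha)$ and $h_{E_j}(\alpha')$, and it has probability $|D_j|$. The distribution of the outcomes off $E_j$, given $B$, has relative entropy at most $\log(1/|D_j|)$. So (F3) gives
\[
\E|\Delta_j-D_j|\le\sqrt{2\rho}\ \E\Bigl[|D_j|\sqrt{\log(1/|D_j|)}\Bigr]+O(L^{-13})\lesssim L^{-5/2}\sqrt{\log L}.
\]
The last step uses $t\sqrt{\log(1/t)}\le(t+L^{-2})\sqrt{2\log L}$ for $t\in[0,1]$. Since $h_W(x)-h_W(x')=\sum_j\Delta_j$, the right side of \eqref{eq:v} is $O(L^{-3/2}\sqrt{\log L})$. The lemma follows.
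\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:threshold}}]
Fixing $x|_T$ at a suitable value turns $f$ into a function of $\omega$ that differs from $f$ with probability at most $v$. So if $\sigma\le1/L$, Lemma~\ref{lem:small} gives the result with $\theta=\pm\infty$. Assume from now on that $\sigma>1/L$. Put $k=L^8$, so that $\delta\le k^{-7}$.

\medskip\noindent\emph{Step 1: a random partition.} For $\gamma\in[1/k,2/k]$, put each state independently into a set $Q_0$ with probability $\gamma$, and otherwise into a uniformly chosen cell of a $k\times k$ array. Call $Q_0$ and the cells \emph{pieces}. Let $\beta_Q$ be the density of the piece $Q$, which is $\gamma$ or $(1-\gamma)/k^2$. The union of $Q_0$ with one row or one column has density $\rho_1=\gamma+(1-\gamma)/k\le3/k$. The union of $k/L$ rows has density $\rho_2=(1-\gamma)/L$. The average of $\cross(\rho_1)+\cross(\rho_2)$ over $\gamma$ is at most $(2k+kL)\delta\le k^{-5}$. We can therefore fix $\gamma$ so that
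\begin{equation}\label{eq:err}
\E\err(W)\le2k^{-5/4}\quad\text{for every union $W$ of these two kinds.}
\end{equation}

Given the partition, let $\sigma_Q^2=\Var U_{Q\cap T}$. By (F2) we can attach to each piece a standard normal variable $G_Q$ with $\E|U_{Q\cap T}-\sigma_QG_Q|\le\delta$. We do this so that the pairs $\xi_Q=(x|_{Q\cap T},G_Q)$ are independent of each other and of $\omega$. Both $U_{Q\cap T}$ and $\sigma_QG_Q$ have fourth moment $O(1)$, so H\"older's inequality gives $\E(U_{Q\cap T}-\sigma_QG_Q)^2\lesssim\delta^{2/3}$. Over the choice of partition, $\sigma_Q^2$ has mean $\beta_Q\sigma^2$ and variance at most $\delta^2$. Hence $\E(\sigma_Q-\sigma\sqrt{\beta_Q})^2\le\E|\sigma_Q^2-\beta_Q\sigma^2|\le\delta$.

The errors $U_{Q\cap T}-\sigma\sqrt{\beta_Q}\,G_Q$ are independent with mean zero given the partition. So the sum of any fixed collection of them has second moment $O(k^2\delta^{2/3})=O(k^{-2})$. Combining this with \eqref{eq:linear}, for a union $W$ of pieces of total density $\rho\ge1/k$ we have
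\begin{equation}\label{eq:gauss}
h_W=\E f+U_{W\setminus T}+\sigma\sum_{Q\text{ in }W}\sqrt{\beta_Q}\,G_Q+\tilde N_W,\qquad\E\tilde N_W^2\lesssim\rho^2 .
\end{equation}
Let $G$ be $1/k$ times the sum of the $G_Q$ over all cells. It is standard normal, and in the same way
\begin{equation}\label{eq:total}
\E(U_T-\sigma G)^2\lesssim1/k .
\end{equation}
The \emph{row sums} and \emph{column sums} are those of the array $(G_Q)$. All conditional expectations below are also conditional on the partition.

\medskip\noindent\emph{Step 2: smoothing.} Write $\xi_0$ and $G_0$ for the variables of $Q_0$, and let $\xi_0'$ be an independent copy of $\xi_0$, with normal part $G_0'$. Let $\bar f$ be the average of $f$ over $\xi_0$. Then $\E(f-\bar f)^2$ is half the probability that $f$ changes when $\xi_0$ is replaced by $\xi_0'$. Apply Lemma~\ref{lem:nested}, \eqref{eq:err} and \eqref{eq:gauss} to the union of $Q_0$ and any one row. This gives
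\begin{equation}\label{eq:smooth}
\E(f-\bar f)^2\lesssim k^{-1/2}.
\end{equation}

\noindent\emph{Step 3: only the row sums matter.} Let $W$ be the union of $Q_0$ and row $i$, and let $\xi$ be the list of the variables $\xi_Q$ in that row. Draw $\xi'$ from the conditional distribution of $\xi$ given its row sum, independently of everything else. Let $\bar f^{(i)}$ be $\bar f$ evaluated with $\xi'$ in place of $\xi$. Suppressing the other arguments, which are common to all four points,
\[
\E(\bar f-\bar f^{(i)})^2=\E\bigl[\bigl(f(\xi_0,\xi)-f(\xi_0,\xi')\bigr)\bigl(f(\xi_0',\xi)-f(\xi_0',\xi')\bigr)\bigr].
\]
Let $I$ be the interval between $h_W(\xi_0,\xi)$ and $h_W(\xi_0,\xi')$, and define $I'$ in the same way with $\xi_0'$. After we apply Lemma~\ref{lem:nested} at the four points, the product is nonzero only if $t_W\in I\cap I'$. Since $t_W$ is uniform and independent of these intervals,
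\[
\E(\bar f-\bar f^{(i)})^2\le\E|I\cap I'|+8k^{-5/4}.
\]
Let $n=|\tilde N_W(\xi_0,\xi)|+|\tilde N_W(\xi_0,\xi')|$, and define $n'$ in the same way with $\xi_0'$. Both have second moment $O(k^{-2})$. Because $\xi$ and $\xi'$ have the same row sum, \eqref{eq:gauss} shows that $I$ has length at most $n$ and lies within distance $n$ of $b+\sigma\sqrt\gamma\,G_0$, where $b$ does not involve $\xi_0$. The same holds for $I'$, with $n'$, $G_0'$ and the same $b$. So for every $\lambda>0$,
\[
|I\cap I'|\le n\one\{n>\lambda\}+n'\one\{n'>\lambda\}+n\one\{\sigma\sqrt\gamma\,|G_0-G_0'|\le2\lambda\}.
\]
The variable $G_0'$ is independent of $(n,G_0)$. Taking $\lambda=k^{-3/4}$, we get
\[
\E|I\cap I'|\lesssim\frac{1}{k^2\lambda}+\frac1k\cdot\frac{\lambda\sqrt k}{\sigma}\lesssim\frac{k^{-5/4}}{\sigma}.
\]
Let $\Pi_1$ denote conditional expectation given $\omega$ and the row sums. Under this conditioning the rows are independent, so the Efron--Stein inequality gives $\E(\bar f-\Pi_1\bar f)^2\lesssim k^{-1/4}/\sigma\le1/L$. Since $\Pi_1\bar f=\Pi_1f$, it follows from \eqref{eq:smooth} that $\E(f-\Pi_1f)^2\lesssim1/L$.

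\medskip\noindent\emph{Step 4: only the total matters.} By symmetry, the same bound holds for $\Pi_2$, the conditional expectation given $\omega$ and the column sums. The differences between row sums are uncorrelated with the column sums, and all are jointly normal. So the row sums and the column sums are independent given $G$, and $\Pi_2\Pi_1f=\E[f\mid G,\omega]$. Moreover,
\[
\|f-\Pi_2\Pi_1f\|_2\le\|f-\Pi_2f\|_2+\|f-\Pi_1f\|_2 .
\]
Rounding $\Pi_2\Pi_1 f$ gives a function $q(G)\in\{0,1\}$, depending also on $\omega$ and the partition, with
\begin{equation}\label{eq:q}
\Pr(f\ne q(G))\lesssim1/L .
\end{equation}

\noindent\emph{Step 5: the dependence on the total is increasing.} Let $W$ be the union of the first $k/L$ rows. Redraw all the $\xi_Q$ in these rows, and let $G'$ be the new value of $G$. By \eqref{eq:gauss}, when $G'>G$ the value of $h_W$ can fall by no more than the sum of the two values of $|\tilde N_W|$. The event $G'>G$ depends only on variables in these rows. So Lemma~\ref{lem:nested}, \eqref{eq:err} and \eqref{eq:q} give
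\[
\Pr\bigl(G<G',\ q(G)>q(G')\bigr)\lesssim1/L .
\]
The pair $(G,G')$ is normal with correlation $1-1/L$, and is independent of $\omega$ and the partition. Let $M=\sqrt{(\log L)/2}$. For $|g|\le M$ and $0<t\le L^{-1/2}$, the density of the pair at $(g,g+t)$ is $\gtrsim\phi(M)\sqrt L\gtrsim L^{1/4}$. Hence
\[
\E\int_0^{L^{-1/2}}\!\!\int_{-M}^M\one\{q(g)>q(g+t)\}\,dg\,dt\lesssim L^{-5/4}.
\]
If $-M\le g<g'\le M$, divide $[g,g']$ into $\ell=\lceil2M\sqrt L\rceil$ steps of equal length $t\le L^{-1/2}$. If $q(g)>q(g')$, then $q$ falls on one of these steps. There are $\ell$ steps, and $dg\,dg'=\ell\,dg\,dt$. So the expected area of the set of such pairs $(g,g')$ is $O(\ell^2L^{-5/4})$. Also $\Pr(|G|>M)\lesssim L^{-1/4}$. For an independent copy $G''$ of $G$, we conclude that
\[
\Pr\bigl(G<G'',\ q(G)>q(G'')\bigr)\lesssim L^{-1/4}\log L .
\]
Given $\omega$ and the partition, choose $\theta_0$ so that $\{g>\theta_0\}$ and $\{q(g)=1\}$ have the same normal measure. Then $\{q(g)=1,\,g\le\theta_0\}$ and $\{q(g)=0,\,g>\theta_0\}$ also have the same measure. The square of this measure is at most the conditional probability of the event in the last display. Therefore
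\[
\Pr\bigl(q(G)\ne\one\{G>\theta_0\}\bigr)\lesssim L^{-1/8}\sqrt{\log L}\lesssim L^{-1/9}.
\]

Finally, $\Pr(|G-\theta_0|\le1/L)\le1/L$, and \eqref{eq:total} gives $\Pr(|U_T/\sigma-G|>1/L)\lesssim L^{-4}$. So $f=\one\{U_T>\sigma\theta_0\}$ except with probability $O(L^{-1/9})$. Fix a partition for which this probability is at most its mean, and take $\theta=\sigma\theta_0$.
\end{proof}

From now on, $f(x,y)=\one\{x\succ y\}$, so that $u_s=w_s-\E f$. For independent random acts $x,y,z$, let $\gap(x,y)=\Pr_z(x\succ z\succeq y)$. The next lemma says that most strict preferences can be detected by a benchmark.

\begin{lemma}\label{lem:gap}
If A1($\delta$) holds, then $\Pr(x\succ y,\ \gap(x,y)\le\lambda)\le2\lambda+\sqrt\delta$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Fix $x$, let $B$ be the set of $y$ for which the event holds, and let $\beta=\Pr(B)$. By the definition of $B$, $\Pr(y,z\in B,\ z\succeq y)\le\lambda\beta$. By symmetry and A1, $\beta^2\le2\lambda\beta+\delta$, which gives the bound.
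\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:main}}]
For the converse, note that an incomparable pair forces a disagreement with the additive relation on $(a,b)$ or on $(b,a)$. The pattern in A2 forces a disagreement on one of $(a_Ec,y)$, $(y,b_Ec)$, $(z,b_Ed)$ and $(z,a_Ed)$. Each of these is a pair of independent random acts.

Now assume the axioms. A crossing of $f$ means that $a_Ec\succ y$ and $b_Ed\succ z$ hold, while $b_Ec\succ y$ and $a_Ed\succ z$ fail. Unless one of the last two pairs is incomparable, the pattern in A2 occurs. So $\int_0^1\cross(\rho)\,d\rho\le3\delta$. Apply Theorem~\ref{thm:threshold} with $T=S$ and $L=\lfloor(3\delta)^{-1/56}\rfloor$. We get a function $\theta$ and a number $\eta$, with $\delta\le\eta\lesssim\delta^{1/504}$, such that
\begin{equation}\label{eq:thr}
x\succ y\ \text{ iff }\ U_S(x)>\theta(y),\qquad\text{except with probability at most }\eta .
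\end{equation}
By taking $K$ large, we make $\delta$ and $\eta$ smaller than any fixed power of $\eps$. We use this without further comment.

If $\Pr(x\succ y)\le\eps/2$, then $\succeq$ is $(\eps/2+\delta)$-close to total indifference. So assume that $\Pr(x\succ y)>\eps/2$. Lemma~\ref{lem:gap} with $\lambda=\eps/16$ gives
\begin{equation}\label{eq:between}
\Pr(x\succ z\succeq y)\ge\eps^2/64 .
\end{equation}
Thus $v\ge\eps^2/64$. Lemma~\ref{lem:small}, applied with an integer $L$ that is a large constant multiple of $\eps^{-6}$, shows that $\sigma\gtrsim\eps^6$. Let $Z=U_S/\sigma$, and divide $\theta$ by $\sigma$ as well. The variable $Z$ has variance $1$, and its summands are bounded by
\begin{equation}\label{eq:tau}
\tau=\delta/\sigma\lesssim\delta\eps^{-6}.
\end{equation}

If $Z(x)\le Z(y)$ and $x\succ z\succeq y$, then the equivalence in \eqref{eq:thr} fails at $(x,z)$ or at $(y,z)$. So $\E[\gap(x,y)\one\{Z(x)\le Z(y)\}]\le2\eta$. Markov's inequality and Lemma~\ref{lem:gap} with $\lambda=\sqrt\eta$ give $\Pr(x\succ y,\ Z(x)\le Z(y))\le5\sqrt\eta$. Together with A1, this shows that
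\begin{equation}\label{eq:weak}
Z(x)\ge Z(y)\ \text{ implies }\ x\succeq y,\qquad\text{except with probability at most }6\sqrt\eta .
\end{equation}
In the other direction, \eqref{eq:thr} gives $\Pr(y\succeq x,\ Z(y)<Z(x))\le\eta+\kappa$, where
\[
\kappa=\Pr\bigl(Z(y)<Z(x)\le\theta(y)\bigr).
\]
It remains to show that $\kappa\le\eps/2$, that is, to rule out thick indifference classes. Consider the event
\[
\mathcal E=\bigl\{Z(y)\le Z(a_Ec),\quad Z(b_Ec)\le\theta(y),\quad Z(a_Ed)\le\theta(z)<Z(b_Ed)\bigr\}.
\]
By \eqref{eq:thr}, \eqref{eq:weak} and A1, it implies the pattern in A2 except with probability $O(\sqrt\eta)$. So $\Pr(\mathcal E)\lesssim\sqrt\eta$. We suppose that $\kappa>\eps/2$ and contradict this bound.

Choose $M\ge1$ so that a standard normal variable lies outside $[-M,M]$ with probability $\eps^2/1000$. Then $\phi(M)\gtrsim\eps^2$. Write $Z_E=U_E/\sigma$ and $\lambda=\eps/8$. We impose three independent conditions.
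\begin{itemize}
\item[(i)] $|\theta(z)|\le M$. By \eqref{eq:thr} and \eqref{eq:between}, $\Pr(Z(y)\le\theta(z)<Z(x))\ge\eps^2/100$. On this event, $|\theta(z)|>M$ forces $Z(x)>M$ or $Z(y)<-M$. So by (F2), condition (i) has probability at least $\eps^2/200$.

\item[(ii)] $[Z(y),\theta(y)]\cap[-M,M]$ contains an interval $[l,l+4\lambda]$. Since $\kappa>\eps/2$, with probability at least $\eps/4$ the act $y$ satisfies $\Pr_x(Z(y)<Z(x)\le\theta(y))\ge\eps/4$. By (F2) the intersection then has normal measure at least $\eps/5$, and so length at least $\eps/2$. So condition (ii) has probability at least $\eps/4$.

\item[(iii)] $1/3\le\Var Z_E\le2/3$. For $E$ of density $\rho$, the quantity $\Var Z_E$ has mean $\rho$ and variance at most $\tau^2$. Considering $\rho\in[0.4,0.6]$, we see that condition (iii) has probability at least $1/10$.
\end{itemize}
Given such $z$, $y$ and $E$, the event $\mathcal E$ occurs if
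\begin{gather*}
Z_E(a)\in[0,\lambda],\qquad Z_E(b)\in(2\lambda,3\lambda],\\
Z_{S\setminus E}(c)\in[l,l+\lambda],\qquad Z_{S\setminus E}(d)\in[\theta(z)-2\lambda,\theta(z)-\lambda].
\end{gather*}
These four events are independent, and the four intervals lie in $[-2M,2M]$. A centered normal density with variance in $[1/3,2/3]$ is $\gtrsim\phi(M)^{12}$ there. So by (F2), each of the four events has probability $\gtrsim\eps^{25}$. Hence $\Pr(\mathcal E)\gtrsim\eps^{103}$, which is a contradiction if $K$ is large enough.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Corollary \ref{cor:definetti}}]
A1(0) and A2(0) hold. Since $S\succ\emptyset$, some state $s$ has $\{s\}\succ\emptyset$. At most one of $A\cup\{s\}$ and $A\setminus\{s\}$ is then indifferent to a given $B$, so $\Pr(A\succ B)\ge1/4$. By Theorem~\ref{thm:main}, $\succeq$ is $\eps$-close to the order given by the weights $w_s(1)-w_s(0)$. These are nonnegative because adding a state never lowers an event. They are not all zero, because $\succeq$ is not $\eps$-close to total indifference. Normalize them to get $p$.
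\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:objective}}]
The density of $a^+$ with respect to the distribution of a random act has second moment at most $\prod_s(1+2r_s^2/m)<3$. So by the Cauchy--Schwarz inequality, for any set $B$ of pairs of acts,
\begin{equation}\label{eq:cs}
\Pr((y,a^+)\in B)\le\sqrt{3\Pr((y,a)\in B)}.
\end{equation}
An SEU relation never exhibits the pattern in A4 or the pattern in A5. The converse therefore follows as in Theorem~\ref{thm:main}, using \eqref{eq:cs} for A5.

Now assume the axioms. Total indifference is an SEU relation, so we may assume that $\Pr(a\succ b)>\eps/2$. Let $\lambda=(\eps/m)^2/200$ and $\eps_1=\lambda^{K_1}$, for a large absolute constant $K_1$. If $K$ is large enough, Theorem~\ref{thm:main} and \eqref{eq:tau} show that $\succeq$ is $\eps_1$-close to the relation represented by a function $Z(a)=\sum_s\zeta_s(a(s))$, where $\Var Z=1$, each $\zeta_s$ has mean zero, and $|\zeta_s|\le\eps_1$.

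Let $\dd(e,e')\in\mathbb R^S$ have coordinates $\zeta_s(e)-\zeta_s(e')$. Its Euclidean norm is at most $\sqrt{2m}$. Superscripts $+$ and $-$ on a vector denote its positive and negative parts.

\medskip\noindent\emph{Claim 1. If $e\unrhd e'$, then $\|\dd(e,e')^-\|\le\lambda$.}

Suppose not. Write $\dd=\dd(e,e')$, and apply A5 with $r_s=\dd_s^-/\|\dd^-\|$. The variable $Z(a)-Z(a^+)$ has mean $\|\dd^-\|/m>\lambda/m$, and variance at most $2\eps_1$ times its mean. By Chebyshev's inequality, with probability at least $1/2$ it exceeds $\lambda/(2m)$ while $|Z(a)|\le2$. So by (F2), $\Pr(Z(a)>Z(y)>Z(a^+))\gtrsim\lambda/m$. By A5 and \eqref{eq:cs}, this probability is at most $\delta+4\sqrt{\eps_1}$, a contradiction.

\medskip\noindent\emph{Claim 2. Let $o\rhd o'$ and $q\rhd q'$ be outcomes such that $\dd(o,o')$ and $\dd(q,q')$ have norm at least $\lambda$. Then the corresponding unit vectors $\mathbf n$ and $\mathbf n'$ satisfy $\|\mathbf n-\mathbf n'\|\le\lambda$.}

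Suppose not. Take $\pi$ and $a'$ as in A4, and put $\chi_s=\one\{a(s)=o\}-\one\{a(s)=o'\}$. Then
\[
Z(a)-Z(a')=\chi\cdot\dd(o,o'),\qquad Z(\pi a)-Z(\pi a')=\chi\cdot\dd(q,q').
\]
The variables $Y=\sqrt{m/2}\,\chi\cdot\mathbf n$ and $Y'=\sqrt{m/2}\,\chi\cdot\mathbf n'$ have variance $1$. Let $H=\min(|Y|,|Y'|)\one\{YY'<0\}$. By the coupling in (F2),
\[
2\E H=\E|Y|+\E|Y'|-\E|Y+Y'|\ge\sqrt{2/\pi}\,\bigl(2-\|\mathbf n+\mathbf n'\|\bigr)-O(\eps_1\sqrt m/\lambda)\gtrsim\lambda^2,
\]
where $\sqrt{2/\pi}$ is the mean absolute value of a standard normal variable. Since $\E H^2\le1$, the Paley--Zygmund inequality gives $\Pr(H\ge\E H/2)\gtrsim\lambda^4$. The vectors $\chi$ and $-\chi$ have the same distribution. So with probability $\gtrsim\lambda^4$, both $Z(a)-Z(a')$ and $Z(\pi a')-Z(\pi a)$ are $\gtrsim\lambda^3/\sqrt m\ge\lambda^4$.

Choose $M\ge1$ so that the normal tail beyond $M$ is a small constant multiple of $\lambda^4$. By (F2), we keep at least half of this probability if we also require $|Z(a)|\le M$ and $|Z(\pi a')|\le M$. Since $\phi(2M)\gtrsim\lambda^{16}$, another application of (F2) gives
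\[
\Pr\bigl(Z(a)>Z(y)>Z(a'),\ Z(\pi a')>Z(z)>Z(\pi a)\bigr)\gtrsim\lambda^4(\lambda^{20})^2 .
\]
By A4, this probability is at most $\delta+6\eps_1$, a contradiction.

\medskip
We now construct the representation. Let $\dd^*=\dd(o_{\max},o_{\min})$. For each $e\in\mathcal A_0$ we have $\dd(e,o_{\min})+\dd(o_{\max},e)=\dd^*$, so Claim 1 gives $\|\dd(e,o_{\min})\|\le\|\dd^*\|+2\lambda$. Since $1=\Var Z\le\max_e\|\dd(e,o_{\min})\|^2$, it follows that $\|\dd^*\|\ge1/2$. Claim 1 also shows that $\|\dd(o,o')\|\le2\lambda$ if $o$ and $o'$ are indifferent outcomes. Hence $o_{\max}\rhd o_{\min}$. Let $p=(\dd^*)^+/\|\dd^*\|$. This vector is nonnegative and lies within $2\lambda$ of the unit vector $\dd^*/\|\dd^*\|$.

List $O$ in increasing order, from $o_{\min}$ to $o_{\max}$, and put $u(o_{\min})=0$. For consecutive outcomes $o\unrhd o'$, let $u(o)-u(o')$ be $\|\dd(o,o')\|$ if $o\rhd o'$, and $0$ otherwise. Then
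\[
\|\dd(o,o')-(u(o)-u(o'))p\|\le5\lambda\sqrt m .
\]
This follows from Claim 2 if $o\rhd o'$ and $\|\dd(o,o')\|\ge\lambda$, and in the other cases the left side is at most $2\lambda$. Summing, $\|\dd(o,o_{\min})-u(o)p\|\le5\lambda m^{3/2}$ for all $o\in O$.

Put $v_s=u$ on $O$. For $e\notin O$, choose $v_s(e)\in[0,u(o_{\max})]$ so that $p_sv_s(e)$ is as near as possible to $\dd_s(e,o_{\min})$. By Claim 1 and the bound just obtained for $o_{\max}$, the resulting error vector has norm at most $2\lambda+5\lambda m^{3/2}$. Thus $V(a)=\sum_sp_sv_s(a(s))$ satisfies $\Var(Z-V)\le49\lambda^2m^3$.

The functions $Z$ and $V$ rank $a$ and $b$ in the same way unless $|Z(a)-Z(b)|\le\eps/8$, or the values of $Z-V$ at $a$ and $b$ differ by more than $\eps/8$. By (F2) and Chebyshev's inequality, these events have total probability at most $\eps/2$. After we scale $p$ to be a probability, $V$ represents an SEU relation with outcome space $O$ that is $\eps$-close to $\succeq$.
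\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:large}}]
As in the proof of Theorem~\ref{thm:main}, $\int_0^1\cross(\rho)\,d\rho\le3\delta$. Apply Theorem~\ref{thm:threshold} with $T=S\setminus J$, and let $\eta$ be the resulting error bound, with $\delta\le\eta\lesssim\delta^{1/504}$. Put
\[
R(x)=\Pr\nolimits_z(x\succ z),\qquad\tilde R(x)=\Pr\nolimits_z\bigl(U_T(x)>\theta(x|_J,z)\bigr).
\]
Then $\E|R-\tilde R|\le\eta$, and $\tilde R$ is a function of $x|_J$ and $U_T(x)$ that is nondecreasing in $U_T(x)$.

Let $\beta(x,y)=\Pr_z(y\succ z\text{ and not }x\succ z)$, so that $R(x)-R(y)\ge\gap(x,y)-\beta(x,y)$. If $x\succeq y\succ z$ and not $x\succ z$, then either $x$ and $z$ are incomparable, or $z\succeq x\succeq y$ violates transitivity. So $\E[\beta(x,y)\one\{x\succeq y\}]\le2\delta$.

Let $\lambda=\eta^{1/3}$. By Markov's inequality, Lemma~\ref{lem:gap} and A1, the following all hold outside an event of probability $O(\lambda)$. The acts $x$ and $y$ are comparable; $|R-\tilde R|\le\lambda^2$ at both; and, in either order, $x\succeq y$ implies $\beta(x,y)\le\lambda^2$ and $x\succ y$ implies $\gap(x,y)>4\lambda$. In that case indifference gives $|\tilde R(x)-\tilde R(y)|\le3\lambda^2$, and $x\succ y$ gives $\tilde R(x)-\tilde R(y)>\lambda$.

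Let $\Psi=\lfloor\tilde R/\lambda+t\rfloor$, with $t$ uniform on $[0,1]$. This function preserves each such strict preference, and breaks each such indifference with probability at most $3\lambda$. So for some $t$ it represents a relation that is $O(\lambda)$-close to $\succeq$, and hence $\eps$-close if $K$ is large enough.

Finally, suppose that $\nu_s(o)\ge1/m$ for all $s$ and $o$. Each $s\in J$ then has $\Var u_s\ge\delta^2/(2m)$. By (F1), $\sum_s\Var u_s\le1/4$, so $|J|\le m/(2\delta^2)$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}\small
\item Alon, N., E. Fischer and I. Newman (2007). Efficient testing of bipartite graphs for forbidden induced subgraphs. \emph{SIAM Journal on Computing} 37.
\item Benjamini, I., G. Kalai and O. Schramm (1999). Noise sensitivity of Boolean functions and applications to percolation. \emph{Publications Math\'ematiques de l'IH\'ES} 90.
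\item Blume, L., D. Easley and J. Y. Halpern (2021). Constructive decision theory. \emph{Journal of Economic Theory} 196. First posted on arXiv in 2009.
\item Chambers, C. P. and F. Echenique (2025). Decision theory and the ``almost implies near'' phenomenon. arXiv:2502.07126.
\item Chow, C. K. (1961). On the characterization of threshold functions. \emph{Proceedings of the Symposium on Switching Circuit Theory and Logical Design}.
\item Debreu, G. (1960). Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences}. Stanford University Press.
\item Echenique, F., T. Imai and K. Saito (2023). Approximate expected utility rationalization. \emph{Journal of the European Economic Association} 21.
\item Einy, E. and O. Haimanko (2026). Large player classes and approximately weighted voting. arXiv:2610.08968.
\item Fishburn, P. C. (1996). Finite linear qualitative probability. \emph{Journal of Mathematical Psychology} 40.
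\item Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Annals of Probability} 38.
\item Gul, F. (1992). Savage's theorem with a finite number of states. \emph{Journal of Economic Theory} 57.
\item Hainmueller, J., D. J. Hopkins and T. Yamamoto (2014). Causal inference in conjoint analysis. \emph{Political Analysis} 22.
\item Impagliazzo, R., C. Moore and A. Russell (2014). An entropic proof of Chang's inequality. \emph{SIAM Journal on Discrete Mathematics} 28.
\item Kalai, G. (2002). A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Advances in Applied Mathematics} 29.
\item Kraft, C. H., J. W. Pratt and A. Seidenberg (1959). Intuitive probability on finite sets. \emph{Annals of Mathematical Statistics} 30.
\item Matulef, K., R. O'Donnell, R. Rubinfeld and R. A. Servedio (2010). Testing halfspaces. \emph{SIAM Journal on Computing} 39.
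\item Mossel, E. (2012). A quantitative Arrow theorem. \emph{Probability Theory and Related Fields} 154.
\item Mossel, E. and J. Neeman (2015). Robust optimality of Gaussian noise stability. \emph{Journal of the European Mathematical Society} 17.
\item Mossel, E., R. O'Donnell and K. Oleszkiewicz (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics} 171.
\item Narens, L. (1974). Minimal conditions for additive conjoint measurement and qualitative probability. \emph{Journal of Mathematical Psychology} 11.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Peres, Y. (2004). Noise stability of weighted majority. arXiv:math/0412377.
\item Savage, L. J. (1954). \emph{The Foundations of Statistics}. Wiley.
\item Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1.
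\item Shapiro, L. (1979). Necessary and sufficient conditions for expected utility maximizations: the finite case, with a partial order. \emph{Annals of Statistics} 7.
\item Suppes, P. (1975). Approximate probability and expectation of gambles. \emph{Erkenntnis} 9.
\item Wakker, P. P. (1989). \emph{Additive Representations of Preferences}. Kluwer.
\end{list}
\end{document}
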